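\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\TCM}{T_{\mathrm{CM}}}
\newcommand{\Nsh}{N_{\mathrm{sh}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\LL}{ll}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\vol}{vol}
\title{The Distribution of Large Torsion in the CM Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N(x,y)$ count the degrees $d\le x$ in which some CM elliptic curve has more than $y$ rational torsion points. Bourdon, Clark and Pollack showed that the upper density of such degrees tends to $0$ as $y\to\infty$. We find the order of magnitude of both the upper and the lower density. More generally, we find the order of $N(x,y)$ for $y\le x\exp(-(\log x)^{\epsilon})$, and we give nearly matching bounds for all $y\le x$. For $y=x\exp(-(\log x)^\alpha)$, the count passes through infinitely many phase transitions as $\alpha\to0$, and we prove an asymptotic formula between any two consecutive ones.
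\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{-1}
\subsection{Notation and conventions}
The letters $p,q$ are reserved for primes. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, and $n$ is \emph{$v$-smooth} if $P^+(n)\le v$. We put $\LL t=\log\log t$, $t_+=\max\{t,0\}$, $\psi(n)=n/\varphi(n)$, and
\[ Q(t)=t\log t-t+1,\qquad \eta=2Q(1/\log4)=1-\frac{1+\log\log2}{\log2}=0.08607\ldots. \]
By $K$ we always mean an imaginary quadratic field. It has discriminant $\Delta_K$, quadratic character $\chi_K$, class number $h_K$, and $w_K$ roots of unity. Its ray class field modulo $\fa$ is $K^{(\fa)}$. Implied constants are absolute, except in \S\ref{sec:asymp}. We always assume that $y$ is sufficiently large.

\subsection{Earlier work}
Write $\TCM(d)$ for the maximum of $\#E(F)[\mathrm{tors}]$ over all number fields $F$ of degree $d$ and all CM elliptic curves $E_{/F}$. This function is very irregular. It equals $6$ on a set of positive density \cite{BCP}, while its upper order is $\frac{e^\gamma\pi}{\sqrt3}d\log\log d$ \cite{CP}. Our subject is its distribution function
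\[ N(x,y)=\#\{d\le x:\TCM(d)>y\}. \]
The typical order theorem of Bourdon, Clark and Pollack \cite[Theorem 1.1]{BCP} says that $\{d:\TCM(d)>y\}$ has positive lower density for every $y$, and that its upper density tends to $0$ as $y\to\infty$. McNew, Pollack and Pomerance \cite{MPP} showed that both densities are $(\log y)^{-\eta+o(1)}$.

The method of \cite{MPP} is modelled on their study of the number $\Nsh(x,y)$ of integers up to $x$ that are divisible by $p-1$ for some $p>y$. Erd\H{o}s and Wagstaff \cite{EW} had shown that $\Nsh(x,y)=o(x)$ as $y\to\infty$, uniformly in $x$. The order of $\Nsh(x,y)$ was found by Ford. To state his result, put
\begin{equation}\label{eq:par}
\begin{gathered}
z=\min\{y,16x/y\},\qquad A=\LL z,\qquad B=\LL y,\qquad \lambda=\min\Big\{1,\frac{B}{A\log4}\Big\},\\
M=x\,\frac{\log z}{\log y},\qquad M_0=M\,\frac{e^{-2AQ(\lambda)}}{1+(1-\lambda)\sqrt A}.
\end{gathered}
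\end{equation}
In this notation, \cite[Theorem 1]{F17} gives
\begin{equation}\label{eq:ford}
\Nsh(x,y)\asymp M_0\qquad(x\ge2y).
\end{equation}
Thus $\Nsh$ has a single phase transition, at $B=A\log4$.

\subsection{The distribution of $\TCM(d)$}
We begin with the sharp form of the typical order theorem.

\begin{thm}\label{thm:density}
For $x\ge y^2$ we have
\[ N(x,y)\asymp\frac{x}{(\log y)^{\eta}\sqrt{\log\log y}}. \]
In particular, the upper and lower densities of $\{d:\TCM(d)>y\}$ both have order $(\log y)^{-\eta}(\log\log y)^{-1/2}$.
\end{thm}

The new part is the lower bound. The upper bound is already obtainable from \cite{MPP}; see the discussion of \cite[Theorem 1.7]{MPP} in \cite[\S1]{Fan}.

For larger $y$, the functions $N$ and $\Nsh$ behave quite differently. We need two sequences from the theory of totients \cite{MP,F98}, and a third derived from them:
\[ a_i=\int_i^{i+1}\log t\,dt,\qquad g_0=1,\quad g_k=\sum_{i=1}^ka_ig_{k-i},\qquad \beta_k=g_0+g_1+\dots+g_{k+1}. \]
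The renewal theorem gives $g_k\asymp\beta_k\asymp\rho^{-k}$, where $\rho=0.5425\ldots$ solves $\sum_{i\ge1}a_i\rho^i=1$. The first values are as follows; note that $\beta_0=\log4$.
\begin{center}
\begin{tabular}{c|cccc}
$k$&0&1&2&3\\\midrule
$g_k$&1&0.386&1.059&2.010\\
$\beta_k$&1.386&2.445&4.455&8.179
\end{tabular}
\end{center}
Put
\[ S_k=B-\beta_kA,\qquad \Sigma_k=\frac{(S_k)_+^k}{k!\,g_1\cdots g_k},\qquad \Sigma=\sum_{k\ge0}\Sigma_k, \]
where $\Sigma_0=1$. Define $\sigma=2.30\ldots$ by $\sigma^2=2(\log3+a_1\log2)^2+\log^23+2a_1\log^22$.

\begin{thm}\label{thm:order}
Let $x\ge y$.
\begin{enumerate}
\item If $B\le\beta_0A$, then $N(x,y)\asymp M_0$.
\item If $\beta_0A\le B<\beta_2A$, then, with $G$ a standard normal variable,
\[ N(x,y)\asymp M\big(1+\mathbb E(S_1+\sigma\sqrt A\,G)_+\big). \]
\item If $\beta_LA\le B<\beta_{L+1}A$ with $L\ge2$, then, for an absolute constant $C$,
\[ 2^{-L}e^{-C\log^2L}M\Sigma\le N(x,y)\le e^{C\log^2L}M\Sigma. \]
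\end{enumerate}
\end{thm}

Since $L=O(\log(B/A))$, this determines the order of $N(x,y)$, transitions included, for $y\le x\exp(-(\log x)^\epsilon)$ and any fixed $\epsilon>0$.

Between transitions we can be more precise. For $1/\beta_{L+1}<\alpha<1/\beta_L$, let $\mathcal P_L(\alpha)$ be the polytope of $(\xi_1,\dots,\xi_L)$ satisfying $1=\xi_0\ge\xi_1\ge\dots\ge\xi_L$ and
\[ \xi_j\ge\sum_{j<i\le L}a_{i-j}\xi_i+(1+a_{L+1-j})\alpha\qquad(0\le j\le L). \]
It has positive volume, which we take to be $1$ when $L=0$. Let $m\in\widehat\Z$ and $r_0,\dots,r_L\in\widehat\Z^\times$ be independent and Haar distributed. Let $\pi_L$ be the probability that some $K$ has $h_K\mid m$ and $\chi_K(r_0)=\dots=\chi_K(r_L)=1$. Put
\[ \kappa_L=3\cdot2^{-L-1}+\pi_L. \]

\begin{thm}\label{thm:asymp}
Fix $L\ge0$ and $\alpha\in(1/\beta_{L+1},1/\beta_L)$. If $x\ge y\to\infty$ with $A/B\to\alpha$, then
\[ N(x,y)\sim\kappa_L\vol\mathcal P_L(\alpha)\cdot x\,\frac{\log(x/y)}{\log x}\,(\log\log x)^L. \]
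\end{thm}

For example,
\[ N\big(x,xe^{-(\log x)^{1/2}}\big)\sim\frac{\kappa_0x}{(\log x)^{1/2}},\qquad
N\big(x,xe^{-(\log x)^{1/4}}\big)\sim\kappa_1\Big(1-\frac{\log2}2\Big)\frac{x\log\log x}{(\log x)^{3/4}}. \]
The nine fields of class number one show that $\frac52-2^{-9}\le\kappa_0\le\frac52$.

\begin{remarks}\mbox{}
\begin{enumerate}
\item When $L\to\infty$, Theorem \ref{thm:order} falls short of the order of magnitude, by a factor $O((B/A)^{1.14})$. There is an arithmetic obstacle. By Theorem \ref{thm:asymp} and Lemma \ref{lem:vol}, for fixed $\alpha$ the ratio $N/(M\Sigma)$ tends to a limit that is $\asymp\kappa_L$, uniformly in $L$. So closing the gap would determine the order of $\kappa_L$, for which the evident bounds are $2^{-L}\ll\kappa_L\ll1$. If every prime is some $h_K$, then almost every $m$ admits infinitely many $K$, and $\pi_L=1$. If instead the distinct class numbers have a finite reciprocal sum, then almost every $m$ admits finitely many $K$, and $\kappa_L\to0$. To our knowledge neither possibility has been excluded; compare \cite{Sound}.
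\item We do not obtain an asymptotic formula in Theorem \ref{thm:density}, nor do we show that the two densities there are equal.
\end{enumerate}
\end{remarks}

\subsection{The method}
CM theory reduces the problem to counting integers $m(p_0-1)\cdots(p_k-1)$ with $m$ of size about $z$ at most. When $B\le\beta_0A$ only $k=0$ matters, and we adapt the second moment argument of \cite{MPP,F17} to primes that give rise to torsion. Each time $B/A$ passes one of the $\beta_k$, one more prime can be accommodated. The admissible sizes of the primes form a translate of the simplex that Ford \cite{F98}, building on Maier and Pomerance \cite{MP}, used to count totients. We owe to those papers the simplex, the device of dilating it, and the idea of analysing coincidences through a common factorization. To control the transitions we attach to each product a single statistic, its \emph{slack}, which governs both the upper and the lower bound.

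\section{Degrees with large torsion}
Let $\mathcal S$ be the set of finite products $\prod_pp^{e_p-2}\theta_p$ over distinct primes, where $e_p\ge2$ and $\theta_p\in\{p(p-1),(p-1)^2,p^2-1\}$. An Euler product shows that $\sum_{s\in\mathcal S}s^{-2/3}<\infty$. The next two statements repackage known results.

\begin{prop}\label{prop:nec}
If $\TCM(d)>y$, there are a field $K$, a squarefree $n$, an $s\in\mathcal S$ and a multiple $m_0$ of $h_K$ such that
\[ 12d=m_0s\varphi(n),\qquad s\varphi(n)\gg y/B^2. \]
Moreover, if $1<n'\mid n$ and $(n',6\Delta_K)=1$, then the primes dividing $n'$ split in $K$, and $2h_K\varphi(n')/w_K$ divides $d$.
\end{prop}
\begin{proof}
Let $E_{/F}$ attain $\TCM(d)$ and have CM field $K$. There is a canonical $F$-isogeny from $E$ to an $\OO_K$-CM curve $E'_{/F}$. The Isogeny Torsion Theorem of Bourdon and Clark \cite[\S1.2]{BC} says that $\#E(FK)[\mathrm{tors}]$ divides $\#E'(FK)[\mathrm{tors}]$. By \cite[\S2.2]{BC}, the latter group is $E'[\fa]$ for some ideal $\fa$, its order is $\mathrm N\fa$, and $K^{(\fa)}\subset FK$.

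Put $\Phi=\#(\OO_K/\fa)^\times$. The degree $[K^{(\fa)}:K]$ is $h_K\Phi$ divided by the order of the image of $\OO_K^\times$ modulo $\fa$. Hence $h_K\Phi\mid12d$. If $n$ is the product of the primes dividing $\mathrm N\fa$ exactly once, then $\Phi=s\varphi(n)$ with $s\in\mathcal S$. Also $\Phi\ge\mathrm N\fa/\psi(\mathrm N\fa)^2\gg y/B^2$.

A prime dividing $n'$ is unramified and lies below a prime of degree one, so it splits. Just one of the two primes above it divides $\fa$, so $\fa\ne\bar\fa$. If $K\not\subset F$, the nontrivial automorphism of $FK/F$ would preserve $E'(FK)[\mathrm{tors}]$ and carry $E'[\fa]$ to $E'[\bar\fa]$, which is absurd. So $F$ contains $K^{(\fa')}$, where $\fa'\mid\fa$ has norm $n'$. This field has degree $2h_K\varphi(n')/w_K$.
\end{proof}

\begin{prop}\label{prop:suff}
Let $n>1$ be a product of distinct primes that exceed $3$ and split in $K$. If $2h_K\varphi(n)/w_K$ divides $d$, then $\TCM(d)\ge n$. In particular, this holds if the primes are $1\bmod3$ and $\varphi(n)\mid3d$.
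\end{prop}
\begin{proof}
Take $\fa$ of norm $n$ and an $\OO_K$-CM curve $E$ over $F=K^{(\fa)}$. By the first main theorem of complex multiplication, the Weber function of a generator $P$ of $E[\fa]$ lies in $F$. So the absolute Galois group of $F$ acts on $P$ through a character with values in $\OO_K^\times$. Twisting by its inverse makes $P$ rational. Now extend $F$ to a field of degree $d$.
\end{proof}

\section{Anatomical tools}
\begin{lem}[{\cite[Theorem 1]{Shiu}, \cite[Theorem 1.1]{Pol}}]\label{lem:mean}
Let $f$ be multiplicative, with $0\le f(q^e)\le2$ on prime powers. Let $X\ge2$ and $\Pi=\exp(\sum_{q\le X}f(q)/q)$. For $l\le X^{1/4}$ and $(a,l)=1$,
\[ \sum_{\substack{n\le X\\ n\equiv a\ (l)}}f(n)\ll\frac{X\Pi}{\varphi(l)\log X},\qquad\sum_{p\le X}f(p-1)\ll\frac{X\Pi}{\log^2X}. \]
\end{lem}

\begin{lem}\label{lem:sieve}
Let $2\le v\le\sqrt X$.
\begin{enumerate}
\item Let $b_1\ne b_2$ be positive and even. The number of $h\le X$ with $P^-(h)>v$ and $b_1h+1$ prime is $\ll X\psi(b_1)/(\log v\log X)$. The number for which $b_2h+1$ is also prime is $\ll X\psi(b_1)\psi(b_2)\psi(|b_1-b_2|)/(\log v\log^2X)$.
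\item For $v$-smooth $a$, put $\gamma_v(a)=\frac1a\prod_{q\le v,\,q\nmid a}\frac{q-2}{q-1}$. There is a constant $c>0$ such that, for $v\le X^c$ and even $a\le X^{1/4}$, the number of $p\le X$ for which $p-1$ has $v$-smooth part $a$ is
\[ \gamma_v(a)\li(X)\big(1+O(X^{-c/\log v})\big)+R_a,\qquad\text{where}\quad\sum_a|R_a|\ll X/\log^{100}X. \]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the upper bound sieve; see \cite[\S4]{F17}. For (ii), sift the numbers $(p-1)/a$ by the primes up to $v$, using the fundamental lemma with level $X^{1/5}$. The remainders involve moduli up to $X^{9/20}$, with multiplicity bounded by the divisor function. So the Bombieri--Vinogradov theorem applies.
\end{proof}

Note that $\gamma_v$ is a probability distribution under which the events $q\mid a$ are independent and have probability $1/(q-1)$. By Rankin's method it gives mass $O(X^{-c/\log v})$ to $a>X^{1/4}$, if $c$ is small enough.

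Put $w=e^{B^2}$. Call $D$ \emph{regular} if it has no divisor of any of the following kinds: $q^2$ with $q>w$; $s\in\mathcal S$ with $s>w$; or $n\in(1,y^3]$ with $P^+(n)\le n^{1/B^2}$. Divisors of regular numbers are regular. If $D$ is regular, and $D\le y^3$ or $v^{B^2}\le y$, then the $v$-smooth part of $D$ is at most $v^{B^2}$.

There are $O(X^{1-1/(2\log v)})$ $v$-smooth numbers up to $X$ \cite[Theorem III.5.1]{Ten}. So the forbidden divisors have reciprocal sum $O(e^{-B^2/4})$, and
\begin{equation}\label{eq:irreg}
\#\{D\le X: D\text{ is not regular}\}\ll Xe^{-B^2/4}.
\end{equation}

\section{Proof of Theorems \ref{thm:density} and \ref{thm:order}(i): One large prime}\label{sec:one}
Theorem \ref{thm:density} is the case $A=B$ of Theorem \ref{thm:order}(i). In this section we assume only that $B\le3A$. Put $k=\lfloor2\lambda A\rfloor$, so that $2^k\le e^B$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
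\lambda^{-k}e^{(2\lambda-2)A}\asymp e^{-2AQ(\lambda)},\qquad \sum_{A\le i\le k}e^{-2A}\frac{(2A)^i}{i!}\asymp\frac{M_0}M.
\end{equation}

\subsection{The lower bound}
We prove that
\begin{equation}\label{eq:low0}
N(x,y)\gg M_0\qquad(B\le3A).
\end{equation}
Suppose that $z\le4\sqrt X$ and $\LL X=B+O(1)$. We claim that $\gg XM_0/x$ integers $D\in(X/2,X]$ have the form $m(p-1)$ with $m\le z^{1/10}$ and $p\equiv1\pmod3$.

The claim implies \eqref{eq:low0}. If $y\ge x^{1/10}$, take $X=x$; then $p>y$, and Proposition \ref{prop:suff} applies. If $y<x^{1/10}$, use the $\asymp\log y$ values $X=2^jy^2\le y^3$, with $j\ge0$. Multiply each $D$ by the $\gg x/(X\log y)$ integers $h\le x/X$ with $P^-(h)>y^3$. The products are distinct, and again $p>y$.

To prove the claim, let $v=z^\epsilon$ for a small absolute $\epsilon>0$. Let $\nu(n)$ count the prime factors of $n$ in $(3,v]$, with multiplicity. For $D\in(X/2,X]$, let $R(D)$ count the representations $D=m(p-1)$ in which $m$ is $v$-smooth and, with $a$ the $v$-smooth part of $p-1$,
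\[ m,a\le z^{1/10},\qquad6\mid a,\qquad\nu(ma)\le k. \]

For $A\le i\le k$, draw $i$ primes independently from $(q_0,v]$, with probabilities proportional to $1/q$. A repetition has probability $O(1/q_0)$, and the logarithm of the product has mean $O(\log v)$. So for a large constant $q_0$ and small $\epsilon$, the product $n$ is squarefree and at most $z^{1/10}/6$ with probability at least $1/2$. These $n$ therefore have $\sum1/n\gg A^i/i!$. Each gives $2^i$ pairs $(m,a)$ with $ma=6n$. Lemma \ref{lem:sieve}(ii) and \eqref{eq:stirling} now yield
\begin{equation}\label{eq:first}
\sum_DR(D)\gg Xe^{-A-B}\sum_{A\le i\le k}\frac{(2A)^i}{i!}\gg\frac{XM_0}x.
\end{equation}

Two different representations of $D$ can be written as
\[ m=gb,\quad m'=gc,\quad p-1=cth,\quad p'-1=bth, \]
where $b>c$ are coprime, $g,b,c,t$ are $v$-smooth, $P^-(h)>v$, $gbct\le z^{1/5}$ and $\nu(gbct)\le k$. Counting $h$ by Lemma \ref{lem:sieve}(i) gives
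\[ \sum_DR(D)(R(D)-1)\ll Xe^{-A-2B}\sum_{g,b,c,t}\frac{\psi(t)^3\psi(b)\psi(c)\psi(b-c)}{gbct}. \]
Put $\theta=\lambda/2\in[\frac13,\frac12]$. On the circle $|\zeta|=\theta$ we have $\sum_{P^+(g)\le v}\zeta^{\nu(g)}/g\ll e^{A\Re\zeta}$. By Cauchy's formula, the $g$ with $\nu(g)=i$ have reciprocal sum $\ll\theta^{-i}e^{\theta A}/\sqrt A$. Thus the sum over $g$ is $\ll\theta^{\nu(bct)-k}e^{\theta A}/\sqrt A$.

Next, $\psi(n)\ll\sum_{l\mid n}1/l\ll\sum_{l\mid n,\,l^4\le n}1/l$. So for fixed $c$, Lemma \ref{lem:mean} and partial summation give
\[ \sum_b\frac{\theta^{\nu(b)}\psi(b)\psi(b-c)}b\ll\sum_{(l,c)=1}\frac1l\sum_{\substack{l^4<b\le z\\ b\equiv c\ (l)}}\frac{\theta^{\nu(b)}\psi(b)}b\ll e^{\theta A}. \]
The sums over $c$ and $t$ are each $O(e^{\theta A})$. Since $\theta^{-k}\le e^B\lambda^{-k}$, we obtain
\[ \sum_DR(D)(R(D)-1)\ll Xe^{-A-B}\lambda^{-k}e^{2\lambda A}/\sqrt A\ll XM_0/x. \]
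The claim follows from this, \eqref{eq:first} and the Cauchy--Schwarz inequality.

\subsection{The upper bound}
Assume that $(1-\lambda)\sqrt A>1$. In the rest of case (i) we have $M_0\asymp M$, and the bound $N\ll M$ is proved in \S\ref{sec:finish}.

By \eqref{eq:irreg} we may suppose that $D=12d$ is regular. Take $n$ from Proposition \ref{prop:nec}, and let $p_0>\dots>p_r$ be its prime factors exceeding $v=\exp\exp(A/2)$. Regularity gives $\prod(p_i-1)>y/\sqrt z$, and then $p_0>y^{1/B^3}$. If $r=0$ or $p_0>y$, then $D$ is counted by $\Nsh(12x,y/\sqrt z)$. This is $O(M_0)$ by \eqref{eq:ford}, because $A$ and $B$ have changed by only $O(1)$. So let $r\ge1$ and $p_0\le y$.

Now let $\nu$ count the odd prime factors up to $z$, with multiplicity. For $1.1\le\theta\le2.5$ and $X\ge z$, there are $O(Xe^{-AQ(\theta)}/\sqrt A)$ integers up to $X$ with $\nu>\theta A$ (see \cite[Chapter 0]{HT}, \cite[\S3]{F17}). As $AQ(2\lambda)=2AQ(\lambda)+B-A$, only $O(M_0)$ of our $D$ have $\nu(D)>k$.

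We count the others with the weight $\lambda^{\nu(D)-k}\ge1$. By Lemma \ref{lem:mean},
\[ \delta:=\sum_{v<p\le y}\frac{\lambda^{\nu(p-1)}}{p-1}\ll Be^{-\sqrt A/2},\qquad
\sum_{y^{1/B^3}<p\le X}\lambda^{\nu(p-1)}\ll B^6Xe^{(\lambda-1)A-B}. \]
If $y\le x^{1/3}$, then $A=B$. Write $D=m(p_0-1)(p_1-1)$, and sum over $m$ first, using Lemma \ref{lem:mean}. If $y>x^{1/3}$, write $D=m\prod(p_i-1)$, so that $m\le z^3$, and sum over $p_0$ first. Then $m$ contributes $O(e^{\lambda A})$, and $p_1,\dots,p_r$ contribute at most $e^\delta-1$. In both cases the total is
\[ \ll B^6\delta\,x\lambda^{-k}e^{(2\lambda-1)A-B}\ll M_0. \]

\section{Chains of shifted primes}\label{sec:chains}
From now on $y\le x\le y^2$, and $z\ge16$ is any number with $A=\LL z\le0.8B$. We keep the definitions of $M$ and $S_k$, and put
\[ A^*=\max\{A,(\log B)^{100}\},\qquad\mu=(\log B)^4. \]
A \emph{chain} is a tuple $(p_0,\dots,p_k;m)$ with $0\le k<100\log B$, $p_0>\dots>p_k$, $\LL p_k>A^*$ and $P^+(m)\le z$, whose \emph{value} $D=m\prod(p_i-1)$ is regular and at most $12x$.

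Regularity costs nothing when we count tuples. Indeed, the $(k+2)$-fold divisor function has mean square $e^{O(B\log^2B)}$ up to $12x$. By \eqref{eq:irreg} and Cauchy--Schwarz, only $O(xe^{-B^2/9})$ tuples have an irregular value up to $12x$.

The \emph{type} of a chain is $\bu=(u_0,\dots,u_k)$, where $u_i=\lceil\LL p_i\rceil$. There are $e^{O(\log^2B)}$ types. Given a type, put $U=\sum u_i$ and
\[ \ell(q)=\#\{i:\LL q\le u_i\}+\mathbf 1_{q\le z},\qquad W(n)=\prod_{q\mid n,\ q>w}\max\{1,\ell(q)\}. \]
Thus $\ell(q)$ is the number of factors of the chain that $q$ is small enough to divide. Note that $W(ab)=W(a)W(b)$ if $ab$ is regular. The \emph{slack} of the chain is
\[ \tau=U-\log W(D). \]
A \emph{subchain} is obtained by keeping $m$ and a nonempty set of the primes. It has its own type, value and slack. Let $\tau_j$ be the slack of $(p_j,\dots,p_k;m)$. Its \emph{expected slack} is
\[ t_j(\bu)=u_j-\sum_{j<i\le k}a_{i-j}u_i-(1+a_{k+1-j})A. \]
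As the $a_i$ are positive and increasing, any subchain beginning with $p_j$ has expected slack at least $t_j$. The recursion for $g_i$ inverts this system:
\begin{equation}\label{eq:inv}
u_j=\sum_{j\le i\le k}g_{i-j}t_i+\beta_{k-j}A.
\end{equation}
Finally, Mertens' theorem gives
\begin{equation}\label{eq:mert}
\sum_q\frac{\ell(q)}q=U+A+O(k+1),\qquad U-\sum_{q>w}\frac{\ell(q)\log\ell(q)}q=t_0+O(\log^3B).
\end{equation}

\begin{lem}\label{lem:conc}
There are $O(xe^{A-u_0})$ chains of type $\bu$. Fix a set of indices with least element $j$, and let $\Lambda>0$. The number of these chains for which the slack and the expected slack of the corresponding subchain differ by at least $\Lambda\sqrt{u_j}$ is at most
\[ xe^{A-u_0}\exp\big(O((k+1)^2)-\Lambda\big). \]
\end{lem}
\begin{proof}
For the first assertion, sum over $p_0$ first. Then use $\sum1/m\ll e^A$ and $\sum1/(p_i-1)=1+O(e^{-u_i})$.

For the second, let $\ell',W',D'$ belong to the subchain, and let $\delta=\pm u_j^{-1/2}$. We sum $W'(D')^\delta$ in the same order, applying Lemma \ref{lem:mean} to each prime of the subchain and an Euler product to $m$. The result is at most
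\[ xe^{A-u_0+O(k+1)}\exp\sum_{q>w,\ \ell'(q)\ge1}\frac{\ell'(q)(\ell'(q)^\delta-1)}q. \]
The last sum is $\delta\sum_{q>w}\ell'(q)\log\ell'(q)/q+O((k+1)^2)$. Now apply \eqref{eq:mert} to the subchain, and use Markov's inequality.
\end{proof}

For a nonnegative arithmetic function $f$, or for a set identified with its indicator function, put
\[ \|f\|=\sup_{1\le X\le12x}\frac{\log2X}X\sum_{n\le X}f(n). \]
We use two properties of this norm.
\begin{itemize}
\item[(N1)] Suppose that $f$ is supported on regular $\exp\exp u$-smooth numbers up to $12x$, and that $\sum_{n\le X}f(n)\le cXe^{-u}$ for all $X$. Then $\|f\|\ll cB^2$, since $\log n\le B^2e^u$ on the support.
\item[(N2)] The hyperbola method gives $\|f*g\|\ll B\|f\|\|g\|$. The shifted primes have bounded norm. So multiplying by up to $100\log B$ shifted primes increases a norm by a factor at most $e^{O(\log^2B)}$.
\end{itemize}

Call a chain \emph{admissible} if $\tau_j\ge-\mu$ for all $j$. Call it \emph{good} if every subchain has slack at least $\mu$.

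\begin{prop}\label{prop:struct}
Suppose that $A=A^*$ and $z\ge B^3x/y$. For each $d$ counted by $N(x,y)$, take $n$ from Proposition \ref{prop:nec}, and let $p_0>\dots>p_k$ be its prime factors exceeding $z$. With $O(Me^{-\mu/2})$ exceptions, $12d$ is the value of an admissible chain $(p_0,\dots,p_k;m)$.
\end{prop}
\begin{proof}
We may assume that $D=12d$ is regular. Then $m_0,s\le z$, so $m=D/\prod(p_i-1)$ is $z$-smooth. There is at least one $p_i$, since $D\gg y/B^2$ and $z^{B^2}=y^{o(1)}$.

Suppose that there are more than $100\log B$ of them. Then an interval $(u/2,u]$, with $u=2^iA$ and $i\ge1$, contains at least $50$ of the numbers $\LL p_j$. Take the largest such $u$, and remove from $D$ the factors $p_j-1$ with $\LL p_j>u$. There are at most $100\log B$ of these. Call the quotient $D'$.

Let $\omega'$ count the distinct prime factors in $(w,\exp\exp u]$. The number of $D'\le X$ with $\omega'(D')>5u$ is at most $2^{-5u}\sum_{n\le X}2^{\omega'(n)}\ll Xe^{-2u}$. By Lemma \ref{lem:mean}, the number of other $D'\le X$ is at most
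\[ 2^{5u}X\Big(\sum_{u/2<\LL p\le u}\frac{2^{-\omega'(p-1)}}{p-1}\Big)^{50}\ll2^{5u}X(Be^{-u/4})^{50}\ll Xe^{-2u}. \]
By (N1) and (N2), these $D$ form a set of norm $O(e^{-\mu})$.

The remaining $D$ are values of chains. For a fixed type, \eqref{eq:mert} gives
\[ \sum_{n\le X}W(n)\le X\prod_q\Big(1+\frac{W(q)-1}q\Big)\le Xe^{U+A-u_0+O(k+1)}. \]
So the values of chains of this type with slack below $-\mu$ form a set of norm at most $B^2e^{A-\mu+O(k+1)}$. Apply this to the subchains $(p_j,\dots,p_k;m)$, sum over types, and restore $p_0,\dots,p_{j-1}$ by (N2).
\end{proof}

\begin{prop}\label{prop:inj}
For each $k$, only $O(Me^{-\mu/2})$ good chains with $k+1$ primes share their value with another such chain.
\end{prop}
\begin{proof}
Cancel the primes common to the two chains. This leaves two chains with the same value, with no prime in common, and with slacks at least $\mu$. Fix their types $\bu,\bu'$. By (N1) and (N2), it suffices to show that the number of such pairs with value $D\le X$ is at most
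\begin{equation}\label{eq:pairs}
Xe^{A-u_0-\mu+O(\log^3B)}.
\end{equation}
Put $f=(WW')^{-1/2}\le1$. The slack conditions give $1\le f(D)e^{(U+U')/2-\mu}$.

The two factorizations of $D$ have a common refinement. This is an array of positive integers whose row products are the $p_i-1$ and $m$, and whose column products are the $p_i'-1$ and $m'$. The types confine each prime $q$ to $\ell(q)\ell'(q)$ of the cells.

Say that a prime $p$ of either chain \emph{owns} $P^+(p-1)$, and write $u(p)=\lceil\LL p\rceil$. By regularity, $\log P^+(p-1)\gg e^{u(p)}/B^2$. In particular $P^+(p-1)>w$, so it divides $D$ only once and lies in a single cell. Let $r_1>\dots>r_h$ be the owned primes. Each has one or two owners. Fix their cells and owners, in one of $e^{O(\log^2B)}$ ways, and remove them from the array.

Given the reduced array and $r_{i+1},\dots,r_h$, each owner of $r_i$ equals $br_i+1$ for a known even $b\le12x$. Two owners have different $b$, since they are different primes. So Lemma \ref{lem:sieve}(i) shows that the number of choices of $r_i\le R$ is
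\[ \ll B^3R/(\log R)^{1+o_i},\qquad\text{where $o_i$ is the number of owners.} \]
We use this directly for $r_1$, noting that $\log r_1\gg e^{u_0}/B^2$. We then use it with partial summation for $r_2,\dots,r_h$ in turn. Every prime $p$ of the two chains is an owner exactly once, and contributes a factor $B^{O(1)}e^{-u(p)}$. Thus a reduced array with product $D_0$ has at most $(X/D_0)e^{-u_0-U-U'+O(\log^2B)}$ completions.

It remains to sum $f(D_0)/D_0$ over the reduced arrays. By \eqref{eq:mert}, the sum is at most
\[ \exp\sum_q\frac{\ell(q)\ell'(q)f(q)}{q-1}\le\exp\Big(\sum_{q>w}\frac{\sqrt{\ell(q)\ell'(q)}}{q}+O(\log^3B)\Big)\le e^{(U+U')/2+A+O(\log^3B)}. \]
Multiplying these bounds gives \eqref{eq:pairs}.
\end{proof}

\section{Proof of Theorem \ref{thm:order}: The phase transitions}
\subsection{Counting admissible chains}
Let $MJ_k$ be the number of admissible chains with $k+1$ primes and value exceeding $\sqrt y$. Put $E_k=(k+1)^4B/\sqrt{A^*}$.

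\begin{lem}\label{lem:up}
Suppose that $A=A^*$. Then
\[ J_k\ll(k+1)^3\frac{((S_k)_++O(E_k))^k}{k!\,g_1\cdots g_k}+\frac1B. \]
If $S_k\le-E_k\log^2B$, then $J_k\ll1/B$.
\end{lem}
\begin{proof}
Since $m=y^{o(1)}$, we have $u_0\le B+2$ and $e^{B-u_0}\ll k+1$. Let the \emph{defect} of a type be the least integer $\Lambda\ge1$ with $t_j\ge-\Lambda\sqrt{u_j}$ for all $j$. As $\mu\le\sqrt{u_j}$, Lemma \ref{lem:conc} shows that a type of defect $\Lambda$ contributes
\[ \ll e^{B-u_0}\min\{1,\exp(O((k+1)^2)-\Lambda)\} \]
to $J_k$. The types with $\Lambda>A^{1/4}$ therefore contribute $O(1/B)$ in all.

Fix $u_0$ and $\Lambda\le A^{1/4}$, and put $\xi=2\Lambda/\sqrt A$. Attach to each type of defect $\Lambda$ the cube $\prod_{i\ge1}[u_i,u_i+1]$. Its points $\bu'$ (with $u_0'=u_0$) satisfy $t_j(\bu')\ge-\xi u_j'$. So the dilated point $v_j=(1+\xi)^{k+1-j}u'_j$ has $t_j(\mathbf v)\ge0$ for all $j$.

The change of variables from $v_1,\dots,v_k$ to $t_1,\dots,t_k$ has determinant $1$. By \eqref{eq:inv}, $\sum_{j\ge0}g_jt_j=v_0-\beta_kA$. Hence the number of types is at most
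\[ \frac{(v_0-\beta_kA)_+^k}{k!\,g_1\cdots g_k},\qquad\text{where}\quad v_0-\beta_kA\le S_k+O\big((k+1)\Lambda B/\sqrt A\big). \]
Summing over $\Lambda$ and $u_0$ proves the first claim. Under the hypothesis of the second, $v_0\ge\beta_kA$ forces $\Lambda\gg(k+1)^3\log^2B$. The at most $(B+2)^{k+1}$ types then contribute $O(1/B)$.
\end{proof}

\subsection{Constructing good chains}
\begin{lem}\label{lem:vol}
Let $k\ge1$ and $S=B-\beta_kA^*>0$. Consider the simplex of $(t_0,\dots,t_k)$ with $t_j\ge0$ and $\sum g_jt_j=S$. Define $u_j$ by \eqref{eq:inv}, with $A^*$ in place of $A$. On a proportion $\gg1$ of the simplex, we have $u_{j-1}-u_j\ge A^*$ for $1\le j\le k$, and $g_jt_j\gg S/(k+1)^2$ for $0\le j\le k$.
\end{lem}
\begin{proof}
We have
\[ u_{j-1}-u_j\ge t_{j-1}-(1-g_1)t_j+\sum_{i>j}(g_{i-j+1}-g_{i-j})t_i+A^*. \]
The recursion gives $g_{i+1}-g_i\ge a_1g_i$ for $i\ge1$. So $u_{j-1}-u_j\ge A^*$ whenever the ratio $R_j=g_jt_j/\sum_{i>j}g_it_i$ is at most a small constant $c$. We impose this for $1\le j\le k-2$. For $j=k-1$ and $j=k$ it is enough that $0.7\le t_{k-1}/t_k\le1$, since $1-g_1<0.62<g_2-g_1$. This is a condition on $R_{k-1}$.

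On the simplex the $R_j$ are independent, and $\mathbb P(R_j>c)=(1+c)^{j-k}$ for every $c>0$. So all our conditions hold with probability $\gg1$. Finally, the probability that some $g_jt_j$ is below $\epsilon S/(k+1)^2$ is at most $\epsilon$.
\end{proof}

For lower bounds we take $z=16x/y$ and use chains with
\begin{equation}\label{eq:special}
p_i\equiv1\pmod3\ \text{ for all }i,\qquad m\le z/16,\qquad x<D\le3x.
\end{equation}
For these, Proposition \ref{prop:suff} gives $\TCM(D/3)>D/m>y$.

\begin{lem}\label{lem:low}
There is a constant $C_0$ such that, if $k\ge1$ and $S=B-\beta_kA^*\ge C_0E_k$, then
\[ N(x,y)\gg2^{-k}M\frac{S^k}{k!\,g_1\cdots g_k}. \]
\end{lem}
\begin{proof}
The hypothesis implies that $\rho^k\gg A^*/B$, so $k\le2\log B$. The points of Lemma \ref{lem:vol} have $u_j\ll\rho^jB$, by \eqref{eq:inv}. Thus
\[ t_j/\sqrt{u_j}\gg S\sqrt{A^*}/((k+1)^2B)\ge C_0(k+1)^2. \]
Rounding up gives $\gg S^k/(k!\,g_1\cdots g_k)$ integer vectors $(u_1,\dots,u_k)$. The displayed inequality survives the rounding, a bounded change in $u_0$, and the replacement of $A^*$ by $A$ in the definition of $t_j$.

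For each vector we have $u_1\le B-A^*+1$, so $m\prod_{i\ge1}(p_i-1)=x^{o(1)}$. The prime number theorem for progressions therefore gives $\gg2^{-k}M$ chains satisfying \eqref{eq:special}, all with $u_0=B+O(1)$. Apply Lemma \ref{lem:conc} to each of the at most $2^{k+1}$ subchains. If $C_0$ is large, it shows that at least half of these chains are good. The total is at least $Me^{-O(\log^2B)}$, so Proposition \ref{prop:inj} completes the proof.
\end{proof}

\subsection{The Gaussian transition}
Put $H=1+\mathbb E(S_1+\sigma\sqrt A\,G)_+$.

\begin{lem}\label{lem:window}
Suppose that $A\asymp B$ and $|S_1|\ll\sqrt B\log^2B$. Then $J_1\ll H$. Also, for some constant $c>0$, at least $cMH-O(M)$ good chains $(p_0,p_1;m)$ satisfy \eqref{eq:special}.
\end{lem}
\begin{proof}
Here $u_0=B+O(1)$ and $t_0+a_1t_1=S_1+O(1)$. By Lemma \ref{lem:conc}, we may restrict to $|u_1-\beta_0A|\le B^{0.6}$. We may also ignore the subchain $(p_0;m)$, whose expected slack is $\gg B$.

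Fix $u_1$. Choose a $z$-smooth $m$ with probability proportional to $1/m$, and choose $p_1$ with $\lceil\LL p_1\rceil=u_1$ with probability proportional to $1/(p_1-1)$. Discard the negligible event $m>z^{B^2}$. Then choose $p_0$ uniformly among the primes that put $D$ in the required range. Up to negligible errors, the number of chains in an event is $\asymp M$ times its probability.

Let $\nu_1$ and $\nu_2$ count the primes in $(w,z]$ dividing $m(p_1-1)$ and $p_0-1$ respectively. Let $\nu_3$ count the primes with $A<\LL q\le u_1$ dividing $(p_0-1)(p_1-1)$. Then
\[ \tau_1=u_1-\nu_1\log2,\qquad\tau_0=u_0+u_1-(\nu_1+\nu_2)\log3-\nu_3\log2. \]

In what follows we neglect events of probability $O(B^{-10})$. Put $v=\exp(e^{u_1}/B)$. By Lemma \ref{lem:sieve}(ii), the $v$-smooth parts of $p_0-1$ and $p_1-1$ may be replaced by independent samples from $\gamma_v$, independent of $m$. Write $m=m_1m_2$, where $m_1$ is the $z^{1/B}$-smooth part. The primes of $m_2$, and the primes above $v$, contribute $O(\log^2B)$ to the $\nu_i$. This follows from Lemma \ref{lem:mean} and an Euler product, taking $f=2$ on those primes.

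What remains are sums of independent indicators of events of probability $1/q+O(1/q^2)$, with $q>w$. Their distance from Poisson variables in total variation is $O(1/w)$. So, up to errors $O(\log^2B)$, the $\nu_i$ are independent Poisson variables with means $2A$, $A$ and $2(u_1-A)$.

The conditions $p_0\equiv p_1\equiv1\pmod3$ and $m_2\le z^{1/3}$ have probability $\gg1$, and they are independent of those indicators. We may also assume that $m_1\le z^{1/3}$. Thus imposing \eqref{eq:special} costs only a constant factor.

Deviations from the means exceeding $B^{0.55}$ are negligible. For smaller deviations, Stirling's formula shows that the Poisson probabilities are within constant factors of Gaussian ones. We may therefore replace the deviations by independent centred normal variables $G_1,G_2,G_3$ with variances $2A$, $A$, $2a_1A$. These do not depend on $u_1$. Up to errors $O(\log^2B)$, we now have $\tau_1=u_1-\beta_0A-G_1\log2$ and
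\[ \tau_0+a_1\tau_1=S_1-G',\qquad G'=(\log3+a_1\log2)G_1+G_2\log3+G_3\log2. \]
The variance of $G'$ is $\sigma^2A$. For either choice of sign, the number of $u_1$ with $\tau_0,\tau_1\ge\pm\mu$ lies between two quantities of the form $a_1^{-1}(S_1-G'+O(\mu))_+$.

Take expectations. In our range, the logarithmic derivative of $s\mapsto\mathbb E(s-G')_+$ is $O(B^{-1/2}\log^2B)$. So the shift by $O(\mu)$ changes the result by a bounded factor.
\end{proof}

\subsection{Completion of the proof}\label{sec:finish}
Let $z$ be as in \eqref{eq:par}. In all the remaining cases $A\le0.75B$, so $z=16x/y$.

Suppose first that $A\ge(\log B)^{100}$. For the upper bounds we replace $z$ by $B^3z$. This increases $A$ by $O(1/B)$, and it changes the relevant $S_k$ by $O(1)$, which is harmless. Proposition \ref{prop:struct} gives
\[ N(x,y)\ll M\Big(1+\sum_kJ_k\Big). \]

\emph{Case (i), with $(1-\lambda)\sqrt A\le1$.} Lemma \ref{lem:up} gives $N\ll M$. This completes \S\ref{sec:one}.

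\emph{Case (ii).} Lemma \ref{lem:up} gives $J_0+\sum_{k\ge3}J_k\ll1$. Also $J_2\ll1$ unless $S_2=o(B)$, in which case $J_2\ll B\ll H$. By \eqref{eq:low0}, $N\gg M$ when $B\le3A$. If $S_1\ge E_1\log^2B$, then $H\asymp S_1$, and we apply Lemmas \ref{lem:up} and \ref{lem:low} with $k=1$. If $S_1\le-E_1\log^2B$, then $J_1\ll1\asymp H$. In between, we apply Lemma \ref{lem:window} and Proposition \ref{prop:inj}.

\emph{Case (iii).} If $S_k\ge C_0(k+1)E_k$, then $J_k\ll(k+1)^3\Sigma_k+1/B$, and for $k\ge1$ we have $N\gg2^{-k}M\Sigma_k$. This covers all $k<L$. If $S_k\le-E_k\log^2B$, then $\Sigma_k=0$ and $J_k\ll1/B$.

Any other $k$ has $S_k=o(B)$, so there is at most one. It satisfies $k\ge2$, $S_{k-1}\gg B$ and $B/g_k\asymp A$. Hence, for some constant $C_1$,
\[ J_k+\Sigma_k\ll k^3A\,(C_1k^5/\sqrt A)^k\,\Sigma_{k-1}+1/B\ll\Sigma_{k-1}+1/B. \]
Since $\Sigma_0\ll\Sigma_1$, it follows that $2^{-L}L^{-1}M\Sigma\ll N\ll L^3M\Sigma$.

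Finally, suppose that $A<(\log B)^{100}$. We are in case (iii), with $L\asymp\log B$. Put $b_i=B^i/(i!\,g_1\cdots g_i)$, and let $k$ be largest with $\beta_kA^*\le B/L$. The ratios $b_i/b_{i-1}\asymp\rho^{i-k}LA^*/i$ show that
\[ b_k\ll\Sigma\le\sum_ib_i\le e^{O(\log^2L)}b_k. \]
Lemma \ref{lem:low} gives $N\gg2^{-L}Mb_k$, which is the required lower bound.

For the upper bound, let $V(X)$ be the number of totients up to $X$. Ford's theorem \cite[Theorem 1 and \S3]{F98} can be written as
\[ V(X)\asymp\frac X{\log X}\max_i\frac{(\LL X)^i}{i!\,g_1\cdots g_i}. \]
By Proposition \ref{prop:nec} and \eqref{eq:irreg},
\[ N\ll xe^{-B^2/4}+\sum_{m_0\le B^3z}\ \sum_{s\in\mathcal S,\ s\le w}V\Big(\frac{12x}{m_0s}\Big)\ll LM\sum_ib_i. \]
This proves Theorem \ref{thm:order}. \qed

\section{Proof of Theorem \ref{thm:asymp}: Asymptotics between transitions}\label{sec:asymp}
Implied constants may now depend on $L$ and $\alpha$. Fix a small $\epsilon>0$, and write $\mathcal P=\mathcal P_L(\alpha)$.

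Put $c_K=24h_K/w_K$. Say that $K$ \emph{realizes} $(p_0,\dots,p_L;m)$ if $c_K\mid m$ and every $p_i$ splits in $K$. In that case $d=D/12$ is an integer and $\TCM(d)\ge p_0\cdots p_L$, by Proposition \ref{prop:suff}.

We have $c_K=4$ for $\Q(\sqrt{-3})$, $c_K=6$ for $\Q(i)$, and $c_K=12h_K$ otherwise. Consider separately the classes $m\equiv\pm4,6,0\pmod{12}$. This shows that, in the Haar model of the introduction, some $K$ realizes the tuple with probability $\kappa_L/12$. Let $\kappa_{L,T}/12$ be the corresponding probability when only the fields with $|\Delta_K|\le T$ are allowed. Then $\kappa_{L,T}$ increases to $\kappa_L$ as $T\to\infty$.

Fix $T$, a number $\theta>0$, and a compact polytope $\mathcal R\subset(0,1)^L$. Consider the tuples with $(\LL p_i/B)_{i\ge1}\in\mathcal R$, $m\le z^\theta$ and $D\le12x$. Sum over $p_0$ first, and use the prime number theorem to a fixed modulus. The number of these tuples realized by a field with $|\Delta_K|\le T$ is then
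\begin{equation}\label{eq:count}
(\theta\kappa_{L,T}\vol\mathcal R+o(1))MB^L.
\end{equation}

\begin{proof}[Proof of the lower bound]
Take $z=16x/y$ and $\theta=1-\epsilon$, and let $\mathcal R$ lie in the interior of $\mathcal P$. All expected slacks are then $\gg_{\mathcal R}B$. By Lemma \ref{lem:conc} and Proposition \ref{prop:inj}, all but $o(MB^L)$ of the tuples in \eqref{eq:count} are good chains with distinct values $D>x/B$. For these, $p_0\cdots p_L>D/m>y$. Now let $\epsilon\to0$ and $T\to\infty$, and let $\mathcal R$ exhaust $\mathcal P$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Take $z=16B^3x/y$, and count the admissible chains supplied by Proposition \ref{prop:struct}. By Lemma \ref{lem:up}, those with $k\ne L$ number $o(MB^L)$. The same holds for those of defect above $A^{1/4}$. So we may assume that $(\LL p_i/B)_{i\ge1}$ is within $o(1)$ of $\mathcal P$. Discarding $O(\epsilon MB^L)$ chains, we may place it in a fixed compact polytope $\mathcal R\subset(0,1)^L$ with $\vol\mathcal R\le\vol\mathcal P+\epsilon$.

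In particular $\LL p_L\ge1.3A$. In the notation of Proposition \ref{prop:nec} we have $h_K\le m_0\le z$, so Siegel's theorem gives $|\Delta_K|\le z^3<p_L$. The last part of that proposition now shows that $K$ realizes the chain. It remains to restrict $m$ and $K$. We may discard any set of $m$ with reciprocal sum $O(\epsilon\log z)$, since it accounts for $O(\epsilon MB^L)$ chains.

The $z$-smooth $m>z^{1/\epsilon}$ form such a set. Suppose next that $z^{1+\epsilon}<m\le z^{1/\epsilon}$. We have $m=m_0s\varphi(n_1)$ with $n_1\mid n$, and so $\varphi(n_1)>z^{\epsilon/2}$. By regularity, $p-1\mid m$ for some $p>z^{\epsilon/(2B^2)}$. By the Erd\H{o}s--Wagstaff theorem, these $m$ have reciprocal sum $o(\log z)$. So we may assume that $m\le z^{1+\epsilon}$.

Let $R(m)$ count the fields with $c_K\mid m$, and let $R_T(m)$ count those that also have $|\Delta_K|\le T$. Choose $j$ with $(1-2^{-L-1})^j<\epsilon$. The Davenport--Erd\H{o}s theorem \cite{DE} says that the set of multiples of any sequence has a logarithmic density, equal to the supremum of the densities obtained from finite subsequences. Apply it to the sets $\{m:R(m)\ge i\}$ for $i\le2^j$. If $T$ is large, then outside a set of logarithmic density at most $\epsilon$ we have
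\[ R(m)=R_T(m)\qquad\text{or}\qquad R_T(m)\ge2^j. \]

In the first case the realizing field has $|\Delta_K|\le T$. In the second, the fields counted by $R_T(m)$ supply $j$ independent characters. So all but a proportion $\epsilon$ of the residue classes of $(p_0,\dots,p_L)$ are realized by one of these fields.

Thus, apart from $O(\epsilon MB^L)$ exceptions, our chains are counted by \eqref{eq:count} with $\theta=1+\epsilon$. Let $\epsilon\to0$.
\end{proof}

\end{document}
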